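\documentclass{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}[Theorem]{Problem}

\newcommand{\cA}{\mathsf A}
\newcommand{\cB}{\mathsf B}
\newcommand{\cE}{\mathsf E}
\newcommand{\cJ}{\mathsf J}
\newcommand{\cM}{\mathsf M}
\newcommand{\cQ}{\mathsf Q}
\newcommand{\cX}{\mathsf X}
\newcommand{\cY}{\mathsf Y}
\newcommand{\cZ}{\mathsf Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\bH}{\mathbb H}
\newcommand{\bT}{\mathbb T}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Crs}{\mathsf{Crs}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Span}{\mathsf{Span}}
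\newcommand{\XExt}{\mathsf{XExt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\uffa}{\underline\varphi}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Obstruction and classification of weak morphisms\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classification theorem of Cigoli, Mantovani, Metere and Vitale describes the morphisms over a given arrow in a fibrewise opfibration with groupoidal fibres. We remove the hypothesis on the fibres: the weak morphisms over a given arrow always form a space of paths in the classifying space of one fibre. We compute such spaces by a non-additive form of Retakh's theorem. It follows that, in every Barr-exact category and for every $n\geq2$, weak morphisms of crossed $n$-fold extensions are obstructed by a class in $\cH^{n+1}$ and classified by $\cH^n$. We also classify weak morphisms between arbitrary crossed complexes, again with a single obstruction.
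\end{abstract}

\section{Introduction}

A crossed $n$-fold extension of groups
\[
0\to B\to M_n\to\cdots\to M_3\to G_2\to G_1\to C\to 1
\]
makes $B$ a $C$-module and represents a class in $H^{n+1}(C,B)$ (see \cite{Holt,Hue}). Given two such extensions, one would like to know which morphisms between their modules are induced by morphisms of extensions, and in how many ways. For $n\geq2$ the natural morphisms to consider are the \emph{weak} ones, obtained by inverting the morphisms that fix $B$ and $C$. The case $n=2$ already contains the Schreier--Mac Lane theory of group extensions and the classification of monoidal functors between categorical groups.

Cigoli, Mantovani, Metere and Vitale \cite{CMMV} gave a formal setting for such questions. They consider a fibrewise opfibration $P\colon\cX\to\cM$, objects $x,y$ of $\cX$ and an arrow $\varphi\colon Px\to Py$. These data produce two objects $\varphi_*x$ and $\varphi^*y$ in a common fibre $\cX_m$. Their main result \cite[Theorem 3.5]{CMMV} says that, \emph{if the fibres of $P$ are groupoids}, an arrow $x\to y$ over $\varphi$ exists exactly when $\varphi_*x\cong\varphi^*y$, and that these arrows then form a torsor under the automorphism group of $\varphi^*y$.

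For other fibres they pass to a category of fractions, assumed to be locally small, which must then be described. They describe it by butterflies, for $n=2$, in semi-abelian categories satisfying the ``Smith is Huq'' condition (SH) and in unital associative algebras. The acting group for $n=2$ is computed in \cite{CM,CMM3}.

We remove these restrictions in three steps.
\begin{itemize}
\item For \emph{every} fibrewise opfibration, and more generally for every ambifibration, the space of weak maps over $\varphi$ is the space of paths from $\varphi_*x$ to $\varphi^*y$ in the classifying space $|\cX_m|$ (Theorem \ref{thm:main}). The obstruction is read in $\pi_0|\cX_m|$ and the acting group is $\pi_1|\cX_m|$.
\item We compute these groups for crossed $n$-fold extensions, for \emph{every} $n\geq2$ and in \emph{every} Barr-exact category (Theorem \ref{thm:xext}). The obstruction lies in $\cH^{n+1}$ and the acting group is $\cH^n$. Every weak map is represented by a single span, and we find the whole homotopy type of the space of weak maps. The category need not be pointed, Mal'tsev, or have projectives. The tool is a delooping theorem for what we call exact opfibrations (Theorem \ref{thm:prolong}).
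\item We drop the exactness of the sequences as well, and classify weak maps between \emph{arbitrary} crossed complexes in any Barr-exact category (Theorem \ref{thm:crs}). There is still one obstruction, now in hypercohomology. The acting group is an explicit quotient of a hypercohomology group.
\end{itemize}

For fibrewise opfibrations, the first step can also be derived by applying twice Hinich's theorem on localizations of fibrations \cite{Hinich}, whose $1$-categorical counterpart is the fibrewise construction of coinverters in \cite{CMMrefl}. We give a direct proof, which covers ambifibrations. The main new content lies in the other two steps. For abelian categories, our computation of the homotopy groups of the fibres is Retakh's theorem \cite{Retakh}; its extensions to exact categories \cite{NR} and exact $\infty$-categories \cite{BT} remain additive. In the non-additive case, $\pi_0$ is treated for all $n$ in \cite{BR,Rodelo,CMMVyoneda}, and $\pi_1$ is treated in \cite{CMM3} for $n=2$ in strongly protomodular semi-abelian categories. For groups, the homotopy classification of maps of crossed complexes goes back to Whitehead (see \cite{BHS}), and higher butterflies are studied in \cite{Dungan}.

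\section{Preliminaries}

We fix the notation and state the homotopical results that we use. All categories are regarded as small with respect to a sufficiently large universe.

For a functor $P\colon\cX\to\cM$, an arrow is \emph{vertical} if $P$ sends it to an identity, and $\cX_m$ is the fibre over $m$. We write $|\cX|$ for the classifying space of $\cX$. A functor is a \emph{homotopy equivalence} if it induces one on classifying spaces; any functor with an adjoint is one. Spaces are considered up to weak equivalence, and their limits and colimits are the homotopy ones.

Quillen's Theorem B \cite{Quillen} says that if every arrow $y\to y'$ induces a homotopy equivalence of comma categories $f\downarrow y\to f\downarrow y'$, then $|f\downarrow y|$ is naturally the homotopy fibre of $|f|$ at $y$. By \cite{Thomason}, a pointwise homotopy equivalence between diagrams of categories induces a homotopy equivalence of their Grothendieck constructions.

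Let $W$ be a subcategory of $\cX$ containing all objects, and let $L\cX=L(\cX,W)$ be the hammock localization \cite{DK}. A simplex of $L\cX(x,y)$ is a commutative diagram of zig-zags from $x$ to $y$ of the same shape. The backward arrows, and the arrows joining one zig-zag to the next, belong to $W$. The diagram is reduced by composing adjacent columns of the same direction and deleting columns of identities. This is a model for the $\infty$-categorical localization \cite[\S1.2]{Hinich}, and it has the following properties.
\begin{itemize}
\item[(L1)] $\pi_0L\cX(x,y)=\cX[W^{-1}](x,y)$. If $W=\cX$, then $L\cX(x,y)$ is the space of paths from $x$ to $y$ in $|\cX|$.
\item[(L2)] If two adjoint functors preserve the chosen subcategories, then the induced functors between the localizations are adjoint, with the same unit and counit \cite[Proposition 7.1.14]{Cisinski}. The unit and counit need not lie in $W$.
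\item[(L3)] Let $\Span(x,y)$ be the category of spans $x\leftarrow z\to y$ with left leg in $W$, whose morphisms are the arrows of $W$ commuting with both legs. If $\Span(x,-)$ sends $W$ to homotopy equivalences, then the canonical map $|\Span(x,y)|\to L\cX(x,y)$ is an equivalence \cite[Theorem 7.2.8]{Cisinski}.
\item[(L4)] Let $p\colon\cZ\to\cY$ be an opfibration and $V$ the class of arrows inverted by some functor on $\cY$. Suppose that $v_*$ is a homotopy equivalence between fibres for each $v\in V$. Then $L(\cZ,p^{-1}V)\to L(\cY,V)$ is equivalent to a left fibration with fibres $|\cZ_y|$ \cite[Proposition 2.1.4]{Hinich}.
\end{itemize}

In Section \ref{sec:base} we also use that colimits of spaces are stable under pullback and satisfy \emph{descent}: if all the naturality squares of $U\to V$ are pullbacks, then $U_i\simeq V_i\times_{\colim V}\colim U$ for each $i$ \cite[\S6.1.3]{HTT}.

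\section{The weak obstruction problem and the classification theorem}

\subsection{Ambifibrations and the weak obstruction problem}

\begin{Definition}[\cite{CMMVyoneda}]
Let $F\colon\cX\to\cB$ and $G\colon\cM\to\cB$ be fibrations. A functor $P\colon\cX\to\cM$ over $\cB$ is a \emph{fibrewise opfibration} if it preserves cartesian arrows and each restriction $P_b\colon\cX_b\to\cM_b$ is an opfibration.
\end{Definition}

Only the following structure will be needed. For orthogonal factorization systems the name is due to Joyal and Kock (see \cite{CSZ}).

\begin{Definition}\label{def:ambi}
Let $\cV$ and $\cK$ be classes of arrows of $\cM$, containing the identities, such that
\begin{itemize}
\item[(a)] every arrow has the form $k\cdot v$, with $v\in\cV$ and $k\in\cK$;
\item[(b)] whenever $k\cdot g=h\cdot v$, with $v\in\cV$ and $k\in\cK$, there is a unique $d$ with $d\cdot v=g$ and $k\cdot d=h$;
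\item[(c)] if $v$ and $d\cdot v$ are in $\cV$, so is $d$.
\end{itemize}
A functor $P\colon\cX\to\cM$ is an \emph{ambifibration} if the arrows of $\cV$ have opcartesian liftings, and those of $\cK$ have cartesian liftings, at all objects.
\end{Definition}

\begin{Lemma}
A fibrewise opfibration is an ambifibration, where $\cV$ consists of the $G$-vertical arrows and $\cK$ of the $G$-cartesian ones.
\end{Lemma}

\begin{proof}
Conditions (a)--(c) hold for any fibration $G$. The opcartesian liftings for $P_b$ are opcartesian for $P$ by \cite[Proposition 2.7]{CMMVyoneda}. Let $k\colon m\to Py$ be $G$-cartesian and let $w$ be an $F$-cartesian lifting of $Gk$ at $y$. Then $Pw$ differs from $k$ by a $G$-vertical isomorphism. Since opfibrations lift isomorphisms, we may assume $Pw=k$. An $F$-cartesian arrow with $G$-cartesian image is $P$-cartesian.
\end{proof}

Given an ambifibration $P$, let $\cQ$ be the category of fractions of $\cX$ with respect to the $P$-vertical arrows. Its arrows are called \emph{weak maps}. The functor $P$ extends to $\cQ$, and we write $\cQ_\varphi(x,y)$ for the set of weak maps over $\varphi\colon Px\to Py$. Likewise, if $W$ consists of vertical arrows, then $L\cX(x,y)$ is the disjoint union of spaces $L\cX_\varphi(x,y)$.

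\begin{Problem}
Given $(x,y,\varphi)$, decide whether $\cQ_\varphi(x,y)$ is empty, and describe this set and the space $L\cX_\varphi(x,y)$ in terms of the fibres of $P$ itself.
\end{Problem}

\subsection{The classification theorem}

Factor $\varphi$ as $Px\xrightarrow{\varphi_v}m\xrightarrow{\varphi_k}Py$, with $\varphi_v\in\cV$ and $\varphi_k\in\cK$. Choose an opcartesian lifting $u\colon x\to\varphi_*x$ of $\varphi_v$ and a cartesian lifting $w\colon\varphi^*y\to y$ of $\varphi_k$. We first allow some freedom in the choice of the arrows to be inverted, which will be useful in Section \ref{sec:crs}.

\begin{Theorem}\label{thm:reduction}
Let $P$ be an ambifibration and $W$ a subcategory of vertical arrows. Suppose that $W$ contains the vertical isomorphisms and is preserved by the functors $v_*$ and $k^*$, for $v\in\cV$ and $k\in\cK$. Then composition with $u$ and $w$ is an equivalence
\[
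L(\cX_m,W\cap\cX_m)(\varphi_*x,\varphi^*y)\longrightarrow L(\cX,W)_\varphi(x,y).
\]
\end{Theorem}

\begin{proof}
Let $\cY$ be the category of triples $(z,s,t)$, with $z$ in $\cX$ and $Px\xrightarrow{s}Pz\xrightarrow{t}Py$ a factorization of $\varphi$. An arrow $(z,s,t)\to(z',s',t')$ is an arrow $f\colon z\to z'$ with $Pf\cdot s=s'$ and $t'\cdot Pf=t$. We localize $\cY$ and its subcategories at the arrows $f$ that lie in $W$. Put $\bar x=(x,1,\varphi)$ and $\bar y=(y,\varphi,1)$.

\emph{Step 1.} The forgetful map $L\cY(\bar x,\bar y)\to L\cX_\varphi(x,y)$ is an isomorphism of simplicial sets. Indeed, consider a hammock from $x$ to $y$ over $\varphi$. Since $P$ sends $W$ to identities, all the arrows of the $i$-th column lie over one arrow $g_i$, which is an identity for backward columns, and $g_r\cdots g_1=\varphi$. There is exactly one way to lift the hammock to $\cY$: the objects following the $i$-th column receive $s=g_i\cdots g_1$ and $t=g_r\cdots g_{i+1}$. The lifted hammock is reduced exactly when the given one is.

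\emph{Step 2.} Let $\cY'$ be the full subcategory of the triples with $s\in\cV$; it contains $\bar x$. For each $s$ choose a factorization $s=k\cdot v$, taking the given one for $s=\varphi$. Set $R(z,s,t)=(k^*z,v,t\cdot k)$, so that the cartesian arrow $k^*z\to z$ is an arrow $R(z,s,t)\to(z,s,t)$.

Consider $f\colon(z',s',t')\to(z,s,t)$ with $s'\in\cV$. By (b) there is a unique $d$ with $d\cdot s'=v$ and $k\cdot d=Pf$. Then $f$ factors through $k^*z$ by a unique arrow over $d$, and this is an arrow of $\cY'$. Any factorization of $f$ in $\cY$ through $R(z,s,t)$ must lie over $d$. Thus $R$ is right adjoint to the inclusion of $\cY'$. It acts on $W$ by the functors $k^*$, so it preserves $W$. By (L2), composition with $w$ is an equivalence $L\cY'(\bar x,R\bar y)\to L\cY(\bar x,\bar y)$, where $R\bar y=(\varphi^*y,\varphi_v,\varphi_k)$.

\emph{Step 3.} Define $I\colon\cX_m\to\cY'$ by $Iz=(z,\varphi_v,\varphi_k)$. For $(z,s,t)$ in $\cY'$, condition (b) gives a unique $d\colon Pz\to m$ with $d\cdot s=\varphi_v$ and $\varphi_k\cdot d=t$. By (c), $d\in\cV$. The arrows $(z,s,t)\to Iz'$ are exactly the arrows $z\to z'$ over $d$, and these correspond to the vertical arrows $d_*z\to z'$. Hence $I$ has a left adjoint $(z,s,t)\mapsto d_*z$. This preserves $W$ and sends $\bar x$ to $\varphi_*x$, with unit $u$. Since $I\varphi^*y=R\bar y$, (L2) shows that composition with $u$ is an equivalence $L\cX_m(\varphi_*x,\varphi^*y)\to L\cY'(\bar x,R\bar y)$.

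Composing the three maps proves the theorem.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $P$ be any fibrewise opfibration, or any ambifibration, and localize at all the $P$-vertical arrows. For every $(x,y,\varphi)$, the space $L\cX_\varphi(x,y)$ is equivalent to the space of paths from $\varphi_*x$ to $\varphi^*y$ in $|\cX_m|$. In particular:
\begin{itemize}
\item[\emph{(i)}] $\cQ_\varphi(x,y)\neq\emptyset$ if and only if $\varphi_*x$ and $\varphi^*y$ lie in the same connected component of $\cX_m$;
\item[\emph{(ii)}] in this case, $\cQ_\varphi(x,y)$ is a simply transitive $\pi_1(|\cX_m|,\varphi^*y)$-set;
\item[\emph{(iii)}] at any base point, $\pi_iL\cX_\varphi(x,y)\cong\pi_{i+1}(|\cX_m|,\varphi^*y)$ for $i\geq1$.
\end{itemize}
\end{Theorem}

\begin{proof}
Apply Theorem \ref{thm:reduction} and (L1). A non-empty space of paths is equivalent to the loop space at its end point, which acts on it by concatenation.
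\end{proof}

If the fibres are groupoids, then $\cQ=\cX$, and (i) and (ii) are \cite[Theorem 3.5]{CMMV}. In general, (ii) also shows when the smallness hypothesis of \cite[Proposition 5.6]{CMMV} holds: for $\cM$ locally small, $\cQ$ is locally small exactly when all the fundamental groups of the fibres are small.

\begin{Remark}
The passage to weak maps cannot be avoided. Suppose that the conclusion of \cite[Theorem 3.5]{CMMV} holds for the arrows of $\cX$, with automorphism groups acting by composition. Taking $\varphi=1$, we find that the ends of any vertical arrow are isomorphic in their fibre, and that vertical endomorphisms are invertible. So the fibres are groupoids.
\end{Remark}

\begin{Remark}
The existence of $u$ and $w$ alone gives a bijection on ordinary arrows, as in \cite[Theorem 3.4]{CMMV}, but not on weak maps. Let $\cM$ be the poset $a<m<b$, $a<n<b$. Let $\cX$ be the poset generated by $x<t<y$ and $x<z_1>z_2<y$, where $x,t,z_i,y$ lie over $a,m,n,b$ respectively. Then $x<t$ is opcartesian, $t<y$ is cartesian and $\cX_m$ is a point, but there are two weak maps $x\to y$.
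\end{Remark}

\section{Exact opfibrations}

Every homotopy type occurs as $|\cX_m|$, already for $\cM$ terminal. In this section we give conditions under which the homotopy groups of the fibres can be computed.

\subsection{Exactness}

Let $\cA$ be an abelian category and $P\colon\cX\to\cA$ an opfibration. Setting $T(A)=|\cX_A|$ defines a functor from $\cA$ to spaces; when convenient we replace $P$ by an equivalent split opfibration.

For $\alpha\colon A\to B$ and $y$ in $\cX_B$, let $\Lift_\alpha(y)$ be the category of arrows $z\to y$ over $\alpha$, whose morphisms are the vertical arrows commuting with the maps to $y$. It is isomorphic to $\alpha_*\downarrow y$. A commutative square
\begin{equation}\label{eq:square}
\begin{aligned}
\xymatrix{N\ar[r]^h\ar[d]_\pi&N'\ar[d]^{\pi'}\\K\ar[r]_g&K'}
\end{aligned}
\end{equation}
and an arrow $f\colon x\to x'$ over $g$ give a functor $h_*\colon\Lift_\pi(x)\to\Lift_{\pi'}(x')$. It sends $t\colon z\to x$ to the arrow $h_*z\to x'$ induced by $f\cdot t$.

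If $\cX$ has finite products preserved by $P$, we choose them strictly over those of $\cA$. We then write $1\in\cX_0$ for the terminal object, and $0_B$ for its push forward along $0\to B$.

\begin{Definition}
The opfibration $P$ is \emph{exact} if
\begin{itemize}
\item[(E1)] $\cX$ has finite products and $P$ preserves them;
\item[(E2)] for every $\alpha$, the functor $\Lift_\alpha(-)$ sends vertical arrows to homotopy equivalences;
\item[(E3)] for every short exact sequence $A'\xrightarrow{\alpha}A\xrightarrow{\beta}A''$, the functor
\[
\alpha_*\colon\cX_{A'}=\Lift_{A'\to0}(1)\longrightarrow\Lift_\beta(0_{A''})
\]
given by the arrow $1\to0_{A''}$ is a homotopy equivalence.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem:exact}
Let $P$ be exact. Then $T$ preserves finite products. If \eqref{eq:square} is a pullback and $\pi'$ is an epimorphism, then $T$ sends it to a pullback, and every functor $h_*\colon\Lift_\pi(x)\to\Lift_{\pi'}(x')$ as above is a homotopy equivalence.
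\end{Lemma}

\begin{proof}
The fibre $\cX_0$ has a terminal object, and the push forward functor $\cX_{A\oplus B}\to\cX_A\times\cX_B$ is left adjoint to the product. So $T$ preserves finite products.

By (E2) and Theorem B, $|\Lift_\alpha(y)|$ is the homotopy fibre of $T\alpha$ at $y$, and $h_*$ is the map of homotopy fibres induced by \eqref{eq:square}. Thus (E3) says that $T$ sends short exact sequences to fibre sequences. Now consider
\[
\xymatrix@C=8ex{
N\ar[r]^{g\cdot\pi}\ar[d]_{\langle\pi,h\rangle}&K'\ar[r]\ar[d]^{\langle1,1\rangle}&0\ar[d]\\
K\oplus N'\ar[r]_{g\oplus\pi'}&K'\oplus K'\ar[r]_-{[1,-1]}&K'.}
\]
The right square and the outer rectangle are short exact sequences. Hence $T$ sends the left square to a pullback. As $T$ preserves products, this means that $T(N)\simeq T(K)\times_{T(K')}T(N')$. The last assertion follows by taking homotopy fibres.
\end{proof}

Since $\cA$ is additive, $B^k\mapsto T(B^k)$ is a homotopy model of the theory of abelian groups. Such a model is equivalent to a simplicial abelian group \cite{Badzioch}. So $T(B)$ is a product of Eilenberg--Mac Lane spaces, $\pi_0T(B)$ is an abelian group with zero $[0_B]$, and translations identify the homotopy groups at different base points. For $\pi_0$ and $\pi_1$, this use of products is due to Bourn \cite{Bourn99} and to \cite{CMM3}. Loop spaces will be taken at $0_B$.

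\subsection{Prolongation}

Let $\cX^+$ be the category whose objects consist of an object $x$ of $\cX$ and a short exact sequence $B\to M\to Px$. An arrow is a triple $(\beta,\mu,f)$, where $f$ is in $\cX$ and $(\beta,\mu,Pf)$ is a morphism of sequences. The functor $P^+\colon\cX^+\to\cA$ that remembers $B$ is an opfibration, with liftings given by pushout. We call it the \emph{prolongation} of $P$, and we mark the associated objects with a $+$.

\begin{Theorem}\label{thm:prolong}
If $P$ is exact, then so is $P^+$, and $\Omega T^+(B)\simeq T(B)$ for all $B$.
\end{Theorem}

\begin{proof}
Products in $\cX^+$ are formed componentwise, which gives (E1). The object $0^+_B$ is $(B=B\to0,\,1)$.

\emph{Condition (E2) for a monomorphism $\alpha\colon A\to B$.} Let $e=(B\to M\to Px,\,x)$ and let $\pi\colon M/A\to Px$ be the induced epimorphism. Define
\begin{equation}\label{eq:refl}
\Lift_\pi(x)\longrightarrow\Lift^+_\alpha(e)
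\end{equation}
by sending $t\colon z\to x$ to the object $(A\to M\to M/A,\,z)$ with the arrow $(\alpha,1,t)$. This functor has a left adjoint. Indeed, an object of $\Lift_\alpha^+(e)$ is an arrow $(\alpha,\mu,f)$ from some $(A\to M_1\to Pz_1,\,z_1)$ to $e$, and $\mu$ induces $\bar\mu\colon Pz_1\to M/A$. An arrow from this object to the image of $t$ must have middle component $\mu$. So it is an arrow $g\colon z_1\to z$ over $\bar\mu$ with $t\cdot g=f$, or equivalently an arrow of $\Lift_\pi(x)$ from $\bar\mu_*z_1\to x$ to $t$.

Let $(1,\nu,f)\colon e\to e'$ be vertical. The induced arrow $\bar\nu\colon M/A\to M'/A$ forms a square with $\pi$, $\pi'$ and $Pf$. This is a pullback, since $\pi$ and $\pi'$ are epimorphisms and $\bar\nu$ is the identity on their kernel $B/A$. The composite
\[
\Lift_\pi(x)\to\Lift^+_\alpha(e)\to\Lift^+_\alpha(e')\to\Lift_{\pi'}(x'),
\]
whose last functor is the left adjoint just described, is isomorphic to $\bar\nu_*$. It is a homotopy equivalence by Lemma \ref{lem:exact}. So are the two outer functors, and hence so is the middle one.

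\emph{Condition (E2) for any $\alpha\colon A\to B$.} The graph $\gamma=\langle1,\alpha\rangle\colon A\to A\oplus B$ is a monomorphism. Let $\mathsf S(e)$ be the Grothendieck construction of the functor $a\mapsto\Lift^+_\gamma(a\times e)$ on $\cX^+_A$. By the previous case, a vertical arrow $e\to e'$ induces a homotopy equivalence $\mathsf S(e)\to\mathsf S(e')$. The objects of $\mathsf S(e)$ are the spans $a\leftarrow z\to e$ with left leg vertical and right leg over $\alpha$. Forgetting $a$ gives a functor $\mathsf S(e)\to\Lift^+_\alpha(e)$, natural in $e$. It has a left adjoint, obtained by taking an identity as left leg. Thus (E2) holds for $\alpha$.

\emph{Condition (E3).} An object of $\Lift^+_\beta(0^+_{A''})$ is an object $(A\to M\to Px,\,x)$ with an arrow $\mu\colon M\to A''$ extending $\beta$. By the snake lemma $A'\to\ker\mu\to Px$ is short exact, and the given sequence is its pushout along $\alpha$. Taking $\ker\mu$ is a quasi-inverse to the functor in (E3), which is therefore an equivalence of categories.

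\emph{The loop space.} As $T^+(0)$ is contractible, $\Omega T^+(B)$ is the homotopy fibre of $T^+(0)\to T^+(B)$. By (E2), this is $|\Lift^+_{0\to B}(0_B^+)|$. By \eqref{eq:refl}, it is equivalent to $|\Lift_{B\to0}(1)|=T(B)$.
\end{proof}

\subsection{Weak maps as spans}

\begin{Proposition}\label{prop:spans}
Let $P$ be a fibrewise opfibration such that each $\cM_b$ is abelian and each $P_b$ is exact. Let $\Span_\varphi(x,y)$ be the category of spans $x\leftarrow z\to y$ with left leg $P$-vertical and right leg over $\varphi$. Then $|\Span_\varphi(x,y)|\simeq L\cX_\varphi(x,y)$. In particular, $\cQ_\varphi(x,y)$ is the set of connected components of $\Span_\varphi(x,y)$.
\end{Proposition}

\begin{proof}
Factoring the right leg through $\varphi^*y$ identifies $\Span_\varphi(x,y)$ with the category $\Lift_{\langle1,\varphi_v\rangle}(x\times\varphi^*y)$ for the opfibration $P_{Fx}$. A vertical arrow $y\to y'$ induces a vertical arrow $x\times\varphi^*y\to x\times\varphi^*y'$, hence a homotopy equivalence by (E2). So (L3) applies.
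\end{proof}

\section{Applications - Part I}

Let $\cE$ be a finitely complete Barr-exact category. For each object $C$, the category $\Mod_C$ of abelian groups in $\cE/C$ is abelian, and the pullback functors $\varphi_0^*\colon\Mod_{C'}\to\Mod_C$ are exact \cite{Barr}. These categories form a fibration $\Mod(\cE)\to\cE$. As usual, Barr's embedding theorem allows us to verify statements on finite limits and regular epimorphisms with elements.

\subsection{Crossed $n$-fold extensions}

Let $B$ be a $C$-module. A \emph{$B$-torsor} over an object $U$ of $\cE/C$ is a regular epimorphism $E\to U$, with an action of $B$ over $U$ such that $B\times_CE\to E\times_UE$ is an isomorphism.

\begin{Definition}
A \emph{crossed $1$-fold extension} of $C$ by $B$ is a $B$-torsor over $C$. A \emph{crossed $2$-fold extension} of $C$ by $B$ is a groupoid $G$ in $\cE/C$, with $G_0\to C$ a regular epimorphism, together with a $B$-torsor structure on $G_1\to G_0\times_CG_0$ such that
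\[
(b+g)\cdot h=b+(g\cdot h)=g\cdot(b+h).
\]
Morphisms over $\beta\colon B\to B'$ are the $\beta$-equivariant maps, respectively functors. This defines $\XExt^n_C\to\Mod_C$ for $n=1,2$. For $n\geq2$ we put $\XExt^{n+1}_C=(\XExt^n_C)^+$.
\end{Definition}

For $n=2$ these are Bourn's aspherical abelian groupoids with direction $B$ \cite{Bourn02}. For $n\geq3$, a crossed $n$-fold extension amounts to a $2$-fold one, by some module $N$, together with an exact sequence of $C$-modules
\[
0\to B\to M_n\to\cdots\to M_3\to N\to0.
\]
In a semi-abelian category, internal groupoids correspond to crossed modules, with $C$ the cokernel and $N$ the kernel. So for groups we obtain the sequences of the Introduction. For unital algebras and $n=2$ we obtain the crossed biextensions of \cite{CMMV}, and for $\cE$ abelian we obtain Yoneda extensions.

Write $T^n(B)$ for the classifying space of the fibre of $\XExt^n_C$ over $B$. With the indexing of \cite{CMMV}, set
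\[
\cH^{n+1}(C,B)=\pi_0T^n(B)\qquad(n\geq1).
\]
This is cohomology as described by crossed extensions (see \cite{BR,Rodelo}). For groups it is the usual one; in general it need not be cotriple cohomology (see \cite{Paoli}). To obtain uniform formulas, we write $\cH^1(C,B)$ for the group $\mathcal Z^1(C,B)$ of sections of $B\to C$, and we put $\cH^k=0$ for $k\leq0$.

\begin{Proposition}\label{prop:two}
The functor $\XExt^2_C\to\Mod_C$ is an exact opfibration, and $\Omega T^2(B)\simeq T^1(B)$.
\end{Proposition}

\begin{proof}
Replacing $\cE$ by $\cE/C$, we assume $C=1$. We say that $U$ has global support if $U\to1$ is a regular epimorphism.

Given $\beta\colon B\to B'$ and an extension $G$ by $B$, let $\beta_*G$ have the same objects as $G$. Its object of arrows is the quotient of $B'\times G_1$ by the equivalence relation $(b'+\beta b,g)\sim(b',b+g)$, with $[b',g]\cdot[b'',h]=[b'+b'',g\cdot h]$. The functor $g\mapsto[0,g]$ is opcartesian: a functor $f$ equivariant over $\beta'\cdot\beta$ extends uniquely, by $[b',g]\mapsto\beta'b'+f(g)$. Products of groupoids give (E1), and $0_B$ is the one-object groupoid $B$.

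Morphisms of torsors over the same base are invertible. Hence vertical functors are fully faithful, and functors that are the identity on objects are opcartesian. Moreover, if $U$ has global support, the groupoid induced from $G$ along any arrow $U\to G_0$ lies in the same fibre as $G$.

\emph{Condition (E2).} First let $p\colon\tilde G\to G$ be vertical, with $p_0$ a regular epimorphism. For $H\to G$ over $\alpha$, the pullback $H\times_G\tilde G$ is induced from $H$ along the regular epimorphism $H_0\times_{G_0}\tilde G_0\to H_0$. So it lies in the same fibre as $H$, and its projection to $\tilde G$ lies over $\alpha$. This construction is right adjoint to $\Lift_\alpha(p)$, which is thus a homotopy equivalence.

For a general vertical $f\colon G\to G'$ we use the factorization argument of K.~Brown \cite{KBrown}. Let $U$ be the object of pairs $(a,g)$, with $a\in G_0$ and $g\colon f(a)\to a'$ in $G'$. The map $U\to G_0\times G'_0$, $(a,g)\mapsto(a,a')$, is a pullback of $G_1'\to G_0'\times G_0'$. Hence it is a regular epimorphism, and so are its components $r_0$ and $p_0$. Let $p\colon\tilde G\to G'$ be induced along $p_0$.

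Extend $r_0$ to a vertical functor $r\colon\tilde G\to G$ by sending $k\colon(a,g)\to(c,h)$ to the unique arrow $a\to c$ whose image under $f$ is $h^{-1}\cdot k\cdot g$. The assignment $a\mapsto(a,1)$ extends to a vertical functor $s$ with $r\cdot s=1$ and $p\cdot s=f$. By the first case, $\Lift_\alpha(r)$ and $\Lift_\alpha(p)$ are homotopy equivalences. Hence so are $\Lift_\alpha(s)$ and $\Lift_\alpha(f)$.

\emph{Condition (E3).} Let $c\colon G\to0_{A''}$ lie over $\beta\colon A\to A''$. Let $K$ be the subgroupoid of $G$ with the same objects and with the arrows $g$ such that $c(g)=0$. Since $\beta$ is a regular epimorphism, $K_1\to G_0\times G_0$ is a torsor under $A'=\ker\beta$. The inclusion $K\to G$ is the identity on objects, so $G\cong\alpha_*K$, compatibly with $c$. Conversely, $H$ is the kernel of $\alpha_*H\to0_{A''}$. Thus the functor in (E3) is an equivalence of categories.

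\emph{The loop space.} As in Theorem \ref{thm:prolong}, $\Omega T^2(B)\simeq|\Lift_{0\to B}(0_B)|$. An extension by $0$ is the indiscrete groupoid on an object $U$ with global support. So $\Lift_{0\to B}(0_B)$ is the category of such objects $U$ with a map $c\colon U\times U\to B$ satisfying $c(a,a')+c(a',a'')=c(a,a'')$. The $B$-torsors, with $c(a,a')=a'-a$, form a full subcategory. It is reflective: the reflection of $(U,c)$ is the quotient of $B\times U$ by $(b,a')\sim(b+c(a,a'),a)$.
\end{proof}

\begin{Theorem}\label{thm:retakh}
For $n\geq2$, the opfibration $\XExt^n_C\to\Mod_C$ is exact, $\Omega T^n(B)\simeq T^{n-1}(B)$, and
\[
\pi_iT^n(B)\cong\cH^{n+1-i}(C,B)\qquad(i\geq0).
\]
\end{Theorem}

\begin{proof}
The first two assertions follow from Proposition \ref{prop:two} and Theorem \ref{thm:prolong} by induction. The last one follows because the $B$-torsors over $C$ form a groupoid in which every automorphism group is $\mathcal Z^1(C,B)$.
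\end{proof}

\subsection{Classification of weak maps}

We now let $C$ vary. A morphism $X\to X'$ of crossed $n$-fold extensions over $\varphi_0\colon C\to C'$ is, by definition, a morphism $X\to\varphi_0^*X'$ in $\XExt^n_C$. This gives a fibration $\XExt^n(\cE)\to\cE$ and a fibrewise opfibration
\[
\xymatrix{\XExt^n(\cE)\ar[rr]^{\Pi}\ar[dr]&&\Mod(\cE)\ar[dl]\\&\cE}
\]
to which all the previous results apply.

\begin{Theorem}\label{thm:xext}
Let $\cE$ be a Barr-exact category and $n\geq2$. Let $X$ and $X'$ be crossed $n$-fold extensions of $C$ by $B$ and of $C'$ by $B'$, and let $\uffa=(\varphi_0,\varphi)\colon(C,B)\to(C',B')$ be a morphism of modules. Then:
\begin{itemize}
\item[\emph{(i)}] there is a weak map $X\to X'$ over $\uffa$ if and only if the obstruction
\[
\varphi_*[X]-\varphi_0^*[X']\in\cH^{n+1}(C,\varphi_0^*B')
\]
vanishes;
\item[\emph{(ii)}] in this case, these weak maps form a simply transitive $\cH^n(C,\varphi_0^*B')$-set;
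\item[\emph{(iii)}] they are the connected components of the category of spans $X\leftarrow Z\to X'$ with left leg vertical and right leg over $\uffa$. When this category is not empty, it has the homotopy type of
\[
\prod_{i=0}^{n-1}K\big(\cH^{n-i}(C,\varphi_0^*B'),\,i\big).
\]
\end{itemize}
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:main}, the space of weak maps over $\uffa$ is the space of paths from $\varphi_*X$ to $\varphi_0^*X'$ in $T^n(\varphi_0^*B')$. This gives (i). That space $T^n(\varphi_0^*B')$ is equivalent to a simplicial abelian group, whose homotopy groups are given by Theorem \ref{thm:retakh}. This gives (ii) and, together with Proposition \ref{prop:spans}, also (iii).
\end{proof}

For $n=2$, parts (i) and (ii) give \cite[Theorems 6.8 and 7.3]{CMMV}, as well as the semi-abelian version in \cite[\S6.5]{CMMV}, now without (SH). For $\cE$ abelian, Theorem \ref{thm:retakh} is Retakh's theorem.

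\section{Localization of the base}\label{sec:base}

To treat sequences that are not exact, we must also invert some arrows that are not vertical. We return to an exact opfibration $P\colon\cX\to\cA$.

Let $\Ch$ be the category of chain complexes in $\cA$ in degrees $\geq0$, with no boundedness condition. Its localization $\cD$ at the quasi-isomorphisms is the connective part of the derived $\infty$-category of $\cA$. It is additive and contains $\cA$ as a full subcategory. Call an arrow of $\cD$ \emph{surjective} if it is an epimorphism on $H_0$. Surjective arrows have pullbacks along all arrows, and these are again surjective. Pullbacks of epimorphisms in $\cA$ remain pullbacks in $\cD$.

Let $\cX^{\Ch}$ be the category of pairs $(D,x)$, with $D$ in $\Ch$ and $x$ in $\cX_{D_0}$. An arrow is a pair $(\psi,f)$ with $Pf=\psi_0$. We localize at the arrows for which $\psi$ is a quasi-isomorphism. Finally, let $\bT$ be the left Kan extension of $T$ along $\cA\to\cD$:
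\[
\bT(D)=\colim_{N\in\cA_{/D}}T(N),
\]
where $\cA_{/D}$ consists of the arrows $N\to D$ of $\cD$ with $N$ in $\cA$. It agrees with $T$ on $\cA$.

\begin{Proposition}\label{prop:leftfib}
The functor $L\cX^{\Ch}\to\cD$ is equivalent to the left fibration classified by $\bT$. Moreover, $\bT(D)\simeq|\cZ_D|$, where $\cZ_D$ is the category of objects $(D',x)$ of $\cX^{\Ch}$ equipped with a monic quasi-isomorphism $i\colon D\to D'$.
\end{Proposition}

\begin{proof}
Let $\cZ$ be the category of all such pairs $(i,x)$, with varying $D$. Monic quasi-isomorphisms are stable under pushout. So the functor $p\colon\cZ\to\Ch$ that remembers $D$ is an opfibration with fibres $\cZ_D$.

If $v$ is a monic quasi-isomorphism, then $v_*$ has the right adjoint $(i,x)\mapsto(i\cdot v,x)$, and so is a homotopy equivalence. Using the mapping cylinder, any quasi-isomorphism can be written as $r\cdot v$, where $v$ and a section of $r$ are monic quasi-isomorphisms. So it too induces a homotopy equivalence of fibres. By (L4), $L\cZ\to\cD$ is a left fibration with fibres $|\cZ_D|$.

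The functor $\cX^{\Ch}\to\cZ$, $(D,x)\mapsto(1_D,x)$, lies over $\Ch$ and has the retraction $(i,x)\mapsto(D',x)$. The natural arrows $(i,x)\to(1_{D'},x)$ are inverted in $L\cZ$. Hence $L\cX^{\Ch}\simeq L\cZ$ over $\cD$.

The functor $\cX\to\cX^{\Ch}$ that places $Px$ in degree $0$ is left adjoint to $(D,x)\mapsto x$, and so is initial. Localization functors are also initial \cite[Proposition 7.1.10]{Cisinski}. We have thus factored $\cX\to\cA\to\cD$ as an initial functor followed by a left fibration. Such a left fibration is classified by the left Kan extension of the terminal functor on $\cX$. Extending first along $P$ gives $T$, and extending further gives $\bT$.
\end{proof}

\begin{Proposition}\label{prop:excisive}
The functor $\bT$ preserves the terminal object and pullbacks of surjective arrows.
\end{Proposition}

\begin{proof}
We have $\bT(0)=T(0)\simeq*$.

\emph{Step 1.} Let $N\to N'$ be in $\cA$, let $E'\to N'$ be surjective, and put $E=E'\times_{N'}N$. We show that $\bT(E)\simeq\bT(E')\times_{T(N')}T(N)$.

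Let $\cJ\subseteq\cA_{/E'}$ be the full subcategory of those $J\to E'$ for which $J\to N'$ is an epimorphism. It contains the degree $0$ term $J_0$ of $E'$. For any $K$ in $\cA_{/E'}$, the natural arrows
\[
J\longrightarrow J\oplus J_0\longleftarrow K\oplus J_0
\]
join the identity of $K\downarrow\cJ$ to a constant functor. So $K\downarrow\cJ$ is weakly contractible, and $\cJ$ is final in $\cA_{/E'}$.

Define $\rho\colon\cJ\to\cA_{/E}$ by $\rho J=J\times_{E'}E=J\times_{N'}N$. For $K$ in $\cA_{/E}$, the universal property of this pullback gives $K\downarrow\rho\simeq K\downarrow\cJ$. So $\rho$ is final too. By Lemma \ref{lem:exact} and the stability of colimits under pullback,
\[
\bT(E)\simeq\colim_{J\in\cJ}T(J\times_{N'}N)\simeq\colim_{J\in\cJ}\big(T(J)\times_{T(N')}T(N)\big)\simeq\bT(E')\times_{T(N')}T(N).
\]

\emph{Step 2.} Let $E\to D$ be any surjective arrow, and put $E_N=E\times_DN$ for $N$ in $\cA_{/D}$. Then the canonical map
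\[
\colim_{N\in\cA_{/D}}\bT(E_N)\longrightarrow\bT(E)
\]
is an equivalence. In fact this holds for any functor $T$ from $\cA$ to spaces. Both sides preserve colimits in $T$, so we may take $T=\Hom(K,-)$, for which $\bT=\Map(K,-)$. Then $\bT(E_N)=\bT(E)\times_{\bT(D)}T(N)$, and the claim follows from $\colim_NT(N)=\bT(D)$.

\emph{Step 3.} By Step 1, the naturality squares of $\bT(E_N)\to T(N)$ over $\cA_{/D}$ are pullbacks. By Step 2 and descent, $\bT(E_N)\simeq\bT(E)\times_{\bT(D)}T(N)$. Now let $D'\to D$ be any arrow. Applying Step 2 to $E\times_DD'\to D'$, we obtain
\[
\bT(E\times_DD')\simeq\colim_{N\in\cA_{/D'}}\big(\bT(E)\times_{\bT(D)}T(N)\big)\simeq\bT(E)\times_{\bT(D)}\bT(D').\qedhere
\]
\end{proof}

In particular, $\bT$ preserves finite products, sends distinguished triangles of connective complexes to fibre sequences, and satisfies $\bT(D)\simeq\Omega\bT(D[1])$. So each $\pi_i\bT$ is an additive functor with values in abelian groups.

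An object $X=(D,x)$ determines a class $k_X\in\pi_0\bT(D)\cong\pi_1\bT(D[1])$. Below, $\Hom$ is taken in the ordinary derived category of $\cA$, and weak maps are the arrows of the category of fractions of $\cX^{\Ch}$.

\begin{Theorem}\label{thm:complexes}
Let $X=(D,x)$ and $X'=(D',x')$ be objects of $\cX^{\Ch}$, and let $\psi\in\Hom(D,D')$. Then:
\begin{itemize}
\item[\emph{(i)}] there is a weak map $X\to X'$ inducing $\psi$ if and only if $\psi_*k_X=k_{X'}$;
\item[\emph{(ii)}] in this case, the cokernel of
\[
\Hom(D[1],D')\longrightarrow\pi_1\bT(D'),\qquad\theta\mapsto\theta_*k_X,
\]
acts simply transitively on the set of such weak maps.
\end{itemize}
\end{Theorem}

\begin{proof}
By the Yoneda lemma, $X$ defines a natural transformation $\kappa\colon\Map(D,-)\to\bT$. By Proposition \ref{prop:leftfib}, $L\cX^{\Ch}(X,X')$ is the homotopy fibre of $\kappa\colon\Map(D,D')\to\bT(D')$ at $X'$. This proves (i).

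It also identifies the weak maps inducing $\psi$ with the orbits of $\pi_1(\Map(D,D'),\psi)$ on the set of homotopy classes of paths from $\kappa(\psi)$ to $X'$. When non-empty, the latter set is a torsor under the abelian group $\pi_1\bT(D')$. Both functors preserve finite products, so $\kappa$ is a homomorphism of $H$-groups, and we may translate $\psi$ to $0$. There $\pi_1\Map(D,D')=\Hom(D[1],D')$, and $\pi_1\kappa$ is natural in $D'$. Hence $\pi_1\kappa$ is determined by its value at the identity of $D[1]$. Since $\kappa$ commutes with the equivalences $\Map(D,D)\simeq\Omega\Map(D,D[1])$ and $\bT(D)\simeq\Omega\bT(D[1])$, this value is $k_X$, up to a sign that does not affect the cokernel.
\end{proof}

\section{Applications - Part II}\label{sec:crs}

Let $\cE$ be Barr-exact again.

\begin{Definition}
A \emph{crossed complex} in $\cE$ is a triple $X=(C,D,G)$, where $D$ is a chain complex of $C$-modules in degrees $\geq0$ and $G$ is a crossed $2$-fold extension of $C$ by $D_0$. Those with a fixed $C$ form the category $\Crs_C=(\XExt^2_C)^{\Ch}$. A morphism over $\varphi_0\colon C\to C'$ is an arrow $X\to\varphi_0^*X'$ of $\Crs_C$. \emph{Weak maps} are obtained by inverting the morphisms over identities that are quasi-isomorphisms on $D$.
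\end{Definition}

For groups, these are the usual reduced crossed complexes
\[
\cdots\to D_2\to D_1\to G_2\xrightarrow{\partial}G_1,
\]
with $C=\mathrm{coker}\,\partial$ and $D_0=\ker\partial$. The weak maps are then the arrows of their homotopy category.

Let $\bT$ be the functor attached to $\XExt^2_C\to\Mod_C$, and define \emph{hypercohomology} by
\[
\bH^{3+j-i}(C,D)=\pi_i\bT(D[j])\qquad(i,j\geq0).
\]
By Proposition \ref{prop:excisive}, this is unambiguous, and short exact sequences of complexes give long exact sequences. The next lemma shows that it extends the cohomology of modules.

\begin{Lemma}
For a $C$-module $B$ and $j\geq0$, we have $\bT(B[j])\simeq T^{j+2}(B)$. Hence $\bH^k(C,B)\cong\cH^k(C,B)$ for all $k$.
\end{Lemma}

\begin{proof}
For $j=0$ this holds because $\bT$ extends $T^2$. For $j\geq1$, consider the full subcategory of $\cZ_{B[j]}$ where $D'$ vanishes above degree $j$. It is equivalent to the fibre of $\XExt^{j+2}_C$ over $B$. It is also reflective, the reflection replacing $D'$ by
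\[
D'_j/dD'_{j+1}\to D'_{j-1}\to\cdots\to D'_0.
\]
Now apply Proposition \ref{prop:leftfib} and Theorem \ref{thm:retakh}.
\end{proof}

Each crossed complex $X$ thus has a class $k_X\in\bH^3(C,D)\cong\bH^2(C,D[1])$. We write $\varphi_0^*k_{X'}$ for the class of $\varphi_0^*X'$.

\begin{Theorem}\label{thm:crs}
Let $X=(C,D,G)$ and $X'=(C',D',G')$ be crossed complexes in a Barr-exact category. Every weak map $X\to X'$ induces an arrow $\varphi_0\colon C\to C'$ and an arrow $\psi\colon D\to\varphi_0^*D'$ of the derived category of $C$-modules. Given such a pair $(\varphi_0,\psi)$:
\begin{itemize}
\item[\emph{(i)}] it is induced by a weak map if and only if the obstruction
\[
\psi_*k_X-\varphi_0^*k_{X'}\in\bH^3(C,\varphi_0^*D')
\]
vanishes;
\item[\emph{(ii)}] in this case, the weak maps inducing it form a simply transitive $\Gamma$-set, where
\[
\Gamma=\bH^2(C,\varphi_0^*D')\big/\{\theta_*k_X\mid\theta\in\Hom(D[1],\varphi_0^*D')\}.
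\]
\end{itemize}
\end{Theorem}

\begin{proof}
The functor $(C,D,G)\mapsto C$ is a fibration. It is therefore an ambifibration, with $\cV$ the identities and $\cK$ all arrows. The functors $\varphi_0^*$ are exact, so they preserve quasi-isomorphisms. By Theorem \ref{thm:reduction}, the weak maps $X\to X'$ over $\varphi_0$ correspond bijectively to the weak maps $X\to\varphi_0^*X'$ of $\Crs_C$. These are classified by Theorem \ref{thm:complexes}, which applies by Proposition \ref{prop:two}.
\end{proof}

\begin{Remark}
If $D\simeq B[n-2]$ and $D'\simeq B'[n-2]$, then $\Hom(D[1],\varphi_0^*D')=0$, and we find again the groups of Theorem \ref{thm:xext}. In general the quotient in (ii) cannot be omitted. For instance, take $\varphi_0=1$, $\psi=0$, $D'=D[1]$ and $k_{X'}=0$. Then the obstruction vanishes, and the subgroup being factored out contains $k_X$, which need not be zero.
\end{Remark}

\end{document}
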